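\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\St}{\ensuremath{\Sigma_2}}
\newcommand{\BSt}{\ensuremath{\mathcal{B}\Sigma_2}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\Path}{\mathsf{path}}
\newcommand{\Branch}{\mathsf{branch}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\rich}{\mathit{rich}}
\newcommand{\real}{\mathit{real}}

\title{Separation for two quantifier blocks over infinite trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Level two of the quantifier alternation hierarchy, written \BSt, consists of the Boolean combinations of first-order sentences with prefix $\exists^*\forall^*$. Place and Zeitoun showed how to decide whether such a sentence separates two regular languages of finite words. We prove that this problem, and the more general covering problem, are decidable for regular languages of \emph{infinite trees}. The theorem holds for all countable forests, with the descendant order and with or without the document order. Nodes may have infinitely many children, in any countable order, so $\omega$-words and all countable words are special cases. We prove the same for \St. In particular, one can decide whether a regular language of infinite trees is definable in \St, in $\Delta_2$ or in \BSt.

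The proof uses neither factorization forests nor induction on the size of a structure. We characterize inseparability by a fixpoint condition on downward closed sets of finite forests. A well-quasi-ordering argument shows that the condition has a finite witness, and a boundedness problem for weak cost monadic logic checks the witness.
\end{abstract}

\section{Introduction}

\noindent\textbf{Quantifier alternation.}
A first-order sentence is in $\Sigma_n$ when it has $n$ blocks of quantifiers, the first of which is existential. It is in $\mathcal B\Sigma_n$ when it is a Boolean combination of $\Sigma_n$ sentences. On finite words these classes form the Straubing--Th\'erien hierarchy if the signature has only the order, and the dot-depth hierarchy if it also has the successor~\cite{Tho82,PP86}. The standard test of our understanding of such a class is \emph{membership}: decide whether a given regular language is definable in it.

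Most progress since 2014 has come from a harder problem, \emph{separation}: decide whether some sentence of the class is true on one given regular language and false on another. On finite words, separation is decidable for \St~\cite{PZ19}, for $\Sigma_3$~\cite{Pla18} and for \BSt~\cite{PZ21}. The last result, of Place and Zeitoun, is our starting point. They proved it for the still more general \emph{covering} problem, and in that form it has since given membership for $\mathcal B\Sigma_3$~\cite{PZ26}.

\medskip\noindent\textbf{Beyond finite words.}
The same questions arise on every class of structures with a theory of regular languages, and the published answers thin out quickly. On $\omega$-words, separation is decidable for \St\ and $\Sigma_3$, and membership is decidable for \BSt~\cite{PPZ16,KW18}. On finite trees, there are algorithms for membership in $\mathcal B\Sigma_1$~\cite{BSS12} and in $\Delta_2=\St\cap\Pi_2$~\cite{BS10}, and for separation by piecewise testable languages~\cite{GS16}. Boja\'nczyk and Segoufin~\cite{BS10} record membership in $\Sigma_n$ as open for every $n\geq 2$.

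Infinite trees are the hardest of these settings. Effective characterizations are known there for some topological classes, such as the Boolean combinations of open sets and the Borel class $\mathbf\Delta^0_2$~\cite{BCPS19}. The \St\ sentence ``some subtree contains no letter $a$'' already lies outside both. We know of no published algorithm for membership in \St\ or \BSt\ on infinite trees, let alone for separation.

The proof of~\cite{PZ21} depends on finite words in two ways. First, it treats \BSt\ as level one of a hierarchy with a \emph{finite} basis, the alphabet testable languages. Its fixpoint computation therefore takes place in a finite lattice. For trees, the counterpart of the alphabet is the set of finite substructures, which has infinitely many relevant values. Second, the proof calls on a theorem of~\cite{Pla18} that rests on Simon's factorization forests, a tool for words.

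\medskip\noindent\textbf{Contributions.}
We prove that separation and covering are decidable for \BSt\ and \St\ over all countable forests (Theorem~\ref{thm:main}). The signature has the labels, the descendant order and, optionally, the document order. The inputs are arbitrary regular languages in that signature. Since these may restrict the shape of the forests, one theorem handles infinite binary trees, infinitely branching trees, $\omega$-words and countable linear orders. Finite structures are a special case too: on finite words we obtain another proof of the result of~\cite{PZ21} for level two of the Straubing--Th\'erien hierarchy.

Separability has an obvious finite witness, namely a separator. The work consists in finding a finite witness for \emph{inseparability}. Ours is a finite set of claims of the form ``these values cannot be separated, even among forests all of whose finite substructures lie in $D$'', in which each claim is justified by the others. We prove that this circular justification is sound, that finitely many claims suffice, and that a proposed set of claims can be checked. The check needs only finite sets of nodes, even though the forests are infinite. This places it within the decidable, weak fragment of cost monadic logic.

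The result has limits. It does not reach level three, it does not allow the child relation in the signature, and it comes with no complexity bound.

\medskip\noindent\textbf{Related work.}
From~\cite{PZ21} we take the use of a greatest fixpoint for Boolean closure and the weak concatenation principle, of which Lemma~\ref{lem:weak} is a version. Chains for the \St\ preorder come from~\cite{PZ19}, and similar chains for open sets appear in~\cite{BCPS19}. Pairing a search for a separator with a search for a pattern is the method of~\cite{CMRZZ17,GS16} for piecewise testable languages. Our patterns adapt the known expressions for ideals of trees~\cite{FG09,GS16}; we prove the properties we need. Barozzini, Clemente, Colcombet and Parys~\cite{BCCP23} used weak cost logic to recognize large members of such ideals. Reducing definability to boundedness is familiar from star height and its relatives~\cite{Kir05,CL08}. The boundedness theorem we use is due to Vanden Boom~\cite{VB11}.

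\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the terminology. Section~\ref{sec:cuts} studies decompositions of forests and states the main theorem. Section~\ref{sec:frame} introduces patterns and size formulas. Section~\ref{sec:carac} states the characterization of inseparability and derives the algorithm for \BSt. The characterization is proved in Sections~\ref{sec:sound} and~\ref{sec:comp}. Section~\ref{sec:sigma} treats \St.

\section{Preliminaries}\label{sec:prelim}

\subsection{Forests, contexts and regular languages}

Let $A$ be a finite alphabet. A \emph{forest} is a countable, possibly empty, set of nodes labeled in $A$, with a strict partial order $<$ in which the ancestors $\{x\mid x<y\}$ of each node $y$ form a finite chain. Children, siblings, roots and leaves are defined as usual, and the roots count as siblings. A \emph{tree} is a forest with exactly one root.

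In an \emph{ordered} forest each set of siblings also carries a linear order, of any countable order type. This induces the \emph{document order}: $x\lhd y$ when $x<y$, or when there are siblings $x'\leq x$ and $y'\leq y$ with $x'$ before $y'$.

We treat two settings at once. In the \emph{unordered setting}, the signature consists of the labels and $<$. In the \emph{ordered setting}, forests are ordered and the signature also contains $\lhd$. Isomorphisms and substructures always refer to the signature of the setting.

A \emph{context} is a forest over $A_\Box=A\cup\{\Box\}$ in which $\Box$ labels exactly one node, a leaf called the \emph{hole}. An \emph{object} is a forest or a context; these are the two \emph{sorts}. The \emph{basic operations} on objects are the following:
\begin{itemize}
\item the empty forest $0$ and the one-node context $\Box$;
\item $a(c)$, which places a new root labeled $a$ above $c$;
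\item $c+d$, which places $c$ and $d$ side by side, at most one of them being a context;
\item $p\cdot c$, which substitutes $c$ for the hole of the context $p$.
\end{itemize}

A language of forests or of contexts is \emph{regular} when it is definable in monadic second-order logic (MSO) over the signature, extended with the predicates ``$X$ is finite and $|X|\equiv r \bmod q$''. On finite forests, infinite binary trees and words, this is the usual notion.

Every ordered object can be coded as a labeling of the complete tree $\{0,1,\#\}^*$. A node of depth $i$ is placed at a word $u_1\#\cdots u_i\#$ with $u_j\in\{0,1\}^*$, and unused positions get a blank label. The order $<$ becomes the prefix order, and $\lhd$ becomes the lexicographic order with $0<\#<1$. Such a code exists because this order is dense on $\{0,1\}^*\#$. The set of codes, finiteness and modular counting are all MSO-definable on the complete tree. An unordered object is coded by giving it any order. Rabin's theorem~\cite{Rab69} thus yields the following.

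\begin{fact}\label{fct:rabin}
Emptiness of regular languages is decidable.
\end{fact}

A \emph{morphism} is a map $\alpha$ from objects onto a finite set $M$ of \emph{values} with three properties: forests and contexts have different values, each language $\alpha^{-1}(g)$ is regular, and the value of the result of a basic operation depends only on the values of its arguments.

\begin{fact}\label{fct:morph}
Given finitely many regular languages, one can compute a morphism $\alpha$, with its operation tables and a sentence for each $\alpha^{-1}(g)$, such that each given language is a union of languages $\alpha^{-1}(g)$.
\end{fact}

This is the effective composition theorem for MSO with counting~\cite{She75,Cou90,Mak04}. One lets $\alpha(c)$ be the theory of $c$ for a large enough quantifier rank and a suitable modulus, with the hole as a constant. The theorem applies because each basic operation is a quantifier-free interpretation in a disjoint union.

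\subsection{Separation and covering}

Let $\mathcal C$ be a class of forest languages. A language $L_1$ is \emph{$\mathcal C$-separable} from $L_2$ if some member of $\mathcal C$ includes $L_1$ and is disjoint from $L_2$. Following~\cite{PZ18}, a pair $(L_1,\{L_2,\dots,L_m\})$ is \emph{$\mathcal C$-coverable} if $L_1$ is included in a finite union of members of $\mathcal C$, each of which is disjoint from at least one of $L_2,\dots,L_m$. We call these members a \emph{separating cover}. The separation and covering problems ask whether given regular languages have these properties. When $\mathcal C$ is closed under finite unions, separation is the case $m=2$ of covering.

\subsection{The classes \St\ and \BSt}

A \St\ sentence is a finite disjunction of sentences $\exists\bar x\,\forall\bar y\,\psi$ with $\psi$ quantifier-free. Either block may be empty. A $\Pi_2$ sentence is the negation of a \St\ sentence, and a \BSt\ sentence is a Boolean combination of \St\ sentences. We use the same names for the classes of languages defined.

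Let $c,d$ be objects of the same sort, with tuples of nodes $\bar x,\bar y$ of the same length. We write $(d,\bar y)\sqsubseteq_k(c,\bar x)$ when, for every tuple $\bar z$ of at most $k$ nodes of $d$, there is a tuple $\bar z'$ in $c$ such that $\bar y\bar z\mapsto\bar x\bar z'$ is a partial isomorphism. For contexts, it must remain one when extended by mapping the hole to the hole. We omit empty tuples. Next, we define
\[
c\leq_k d\quad\text{when for every $\bar x$ in $c$ of length at most $k$, some $\bar y$ satisfies }(d,\bar y)\sqsubseteq_k(c,\bar x).
\]
Both relations are preorders. We write $\equiv_k$ for the equivalence induced by $\leq_k$. Note that $\leq_{k+1}$ refines $\leq_k$, and that $c\leq_k d$ implies $d\sqsubseteq_k c$.

\begin{lemma}\label{lem:pre}
\begin{enumerate}
\item The preorder $\leq_k$ has finitely many classes. So has $\sqsubseteq_k$, for tuples of bounded length.
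\item A language is in \St\ exactly when it is upward closed for some $\leq_k$. It is in \BSt\ exactly when it is a union of $\equiv_k$-classes for some $k$.
\item The basic operations are monotone for $\leq_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of $(c,\bar x)$ for $\sqsubseteq_k$ is determined by a set of atomic types, and the class of $c$ for $\leq_k$ is determined by a set of such sets. This gives the first item. For fixed $(c,\bar x)$, the condition $(d,\bar y)\sqsubseteq_k(c,\bar x)$ is expressed by a universal formula in $\bar y$. Hence $\{d\mid c\leq_k d\}$ is in \St. Conversely, $\leq_k$ preserves the \St\ sentences whose blocks have length at most $k$. This gives the second item.

For the third, consider $p\cdot c$. A node of $p$ has the same relations with each node of $c$ as it had with the hole. Partial isomorphisms on the two arguments therefore combine into one on $p\cdot c$, and it suffices to answer each tuple separately in the two arguments. The other operations are similar.
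\end{proof}

\begin{lemma}\label{lem:cover}
Consider a pair $(L_1,\{L_2,\dots,L_m\})$.
\begin{enumerate}
\item It is not \BSt-coverable if and only if for every $k$ there are $s_1\in L_1,\dots,s_m\in L_m$ with $s_1\equiv_k\cdots\equiv_k s_m$.
\item It is not \St-coverable if and only if for every $k$ there are $s_1\in L_1,\dots,s_m\in L_m$ with $s_1\leq_k s_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
The members of a cover in \BSt\ are unions of $\equiv_k$-classes for a common $k$. If the $s_i$ exist for this $k$, the member containing $s_1$ meets every $L_i$. If the $s_i$ fail to exist for some $k$, the $\equiv_k$-classes meeting $L_1$ form a separating cover. For \St, argue in the same way with the sets $\{t\mid s\leq_k t\}$, where $s\in L_1$.
\end{proof}

\section{Cuts and main theorem}\label{sec:cuts}

\subsection{Cuts}

A cut is the analogue for forests of a factorization $w_0a_1w_1\cdots a_nw_n$ of a word. Let $c$ be an object and let $X$ be a finite set of nodes, which contains the hole if $c$ is a context. Imagine an extra node $\top$ whose children are the roots. The \emph{$X$-children} of $x\in X\cup\{\top\}$ are the topmost nodes of $X$ strictly below $x$. We call $X$ a \emph{cut} if, whenever such an $x$ has at least two $X$-children, they are all children of $x$. The \emph{shape} of the cut is the finite object induced on $X$.

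A cut divides the rest of $c$ into \emph{regions}. Write $t_y$ for the subtree rooted at $y$. If $x\in X\cup\{\top\}$ is not the hole, the strict descendants of $x$ form an object of one of three kinds.
\begin{itemize}
\item If $x$ has no $X$-child, they form a forest, which is a region.
\item If $x$ has one $X$-child $y$, they form $p\cdot t_y$. The context $p$ is a region, and we identify its hole with $y$.
\item If $x$ has $X$-children $y_1,\dots,y_q$ with $q\geq2$, they form $s_0+t_{y_1}+s_1+\cdots+t_{y_q}+s_q$, and the forests $s_i$ are regions. In the unordered setting we write $s_0+t_{y_1}+\cdots+t_{y_q}$ instead, with the single region $s_0$.
\end{itemize}
A shape $\sigma$ thus determines an operation, composed of basic operations, that rebuilds $c$ from its regions. We write $c=\sigma(c_1,\dots,c_r)$, or $c=\sigma(\bar c)$. For arbitrary objects $\bar d$ of the right sorts, $\sigma(\bar d)$ has a cut of shape $\sigma$ with regions $\bar d$. By Lemma~\ref{lem:pre}, this operation is monotone for $\leq_k$.

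Two observations are immediate. First, the region containing a node is determined by its atomic relations with the nodes of $X$. Second, consider two nodes that do not lie in the same region. Their atomic relations are determined by their places in the shape and by the relation of each to the hole of its own region, if there is one.

\begin{lemma}\label{lem:expose}
For every $k$ there is $n$ with the following property. Every object $c$ has a cut $c=\sigma(\bar c)$ with fewer than $n$ nodes such that, whenever $d_j\sqsubseteq_k c_j$ for all $j$, we have $c\leq_k\sigma(\bar d)$.
\end{lemma}

\begin{proof}
Among the tuples of at most $k$ nodes of $c$, pick one representative of each class for $\sqsubseteq_k$. Collect their nodes, together with the hole if there is one. The number of these nodes is bounded in terms of $k$. Close this set under taking closest common ancestors of nodes in the same tree, which at most doubles its size. Then, whenever $x$ (possibly $\top$) has several children in the set, add the child of $x$ on the way to each of them. This at most doubles the size again, and gives a cut $X$.

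Let $c=\sigma(\bar c)$ be this cut and let $d=\sigma(\bar d)$ with $d_j\sqsubseteq_k c_j$. Any $k$ nodes of $d$ can be matched region by region, so $(d,X)\sqsubseteq_k(c,X)$ by the second observation. If a tuple $\bar x$ has representative $\bar x_0$, then $(d,\bar x_0)\sqsubseteq_k(c,\bar x_0)\sqsubseteq_k(c,\bar x)$.
\end{proof}

\begin{lemma}\label{lem:transfer}
For all $k,n$ there is $K$ with the following property. If $c\leq_K d$ and $c=\sigma(\bar c)$ is a cut with fewer than $n$ nodes, then $d=\sigma(\bar d)$ for some $\bar d$ with $c_j\leq_k d_j$ for all $j$.
\end{lemma}

\begin{proof}
Let $X$ be the cut. In each region $c_j$, pick representatives of the classes for $\sqsubseteq_k$ of the tuples of at most $k$ nodes. Let $\bar x$ list $X$ and all these representatives. Its length is bounded in terms of $k$ and $n$. Take $K$ greater than this bound and than $k$.

There is $\bar y$ with $(d,\bar y)\sqsubseteq_K(c,\bar x)$. Let $Y$ be the part of $\bar y$ that corresponds to $X$. It induces $\sigma$. It is a cut, since a node strictly between two members of $Y\cup\{\top\}$ is matched by a node strictly between the corresponding members of $X\cup\{\top\}$. Let $\bar d$ be its regions.

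Consider a representative $\bar z$ in $c_j$ and the corresponding part $\bar z'$ of $\bar y$. By the first observation, $\bar z'$ lies in $d_j$, and nodes of $d_j$ are matched over $\bar y$ by nodes of $c_j$. Hence $(d_j,\bar z')\sqsubseteq_k(c_j,\bar z)$. This proves $c_j\leq_k d_j$.
\end{proof}

A cut cannot always be carried to an equivalent object with equivalent regions. The next lemma says that this becomes possible after moving the cut.

\begin{lemma}\label{lem:weak}
Let $k,n,K$ be as in Lemma~\ref{lem:transfer}. Suppose that $c_1\equiv_K\cdots\equiv_K c_m$, and that some $c_i$ has a cut $c_i=\sigma(b_1,\dots,b_r)$ with fewer than $n$ nodes. Then there are cuts $c_l=\sigma(d_{l,1},\dots,d_{l,r})$, for $1\leq l\leq m$, such that
\[
b_j\leq_k d_{1,j}\equiv_k\cdots\equiv_k d_{m,j}\qquad\text{for all }j\leq r.
\]
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:transfer} to carry the cut from $c_i$ to $c_{i+1}$, then to $c_{i+2}$, and so on forever, with indices modulo $m$. For each $j$, the successive $j$-th regions form a nondecreasing sequence for $\leq_k$ that starts at $b_j$. By Lemma~\ref{lem:pre}, each of these $r$ sequences eventually stays in one class. Take $m$ consecutive cuts after that point.
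\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
In both the ordered and the unordered setting, separation and covering are decidable for \BSt\ and for \St\ over countable forests. When a separator or a separating cover exists, one can be computed.
\end{theorem}

\subsection{Applications of the main theorem}

Let $U$ be a regular language, viewed as a universe of structures. A language $L\subseteq U$ is defined within $U$ by a sentence exactly when that sentence separates $L$ from $U\setminus L$.

\begin{corollary}\label{cor:memb}
Given regular languages $L\subseteq U$, one can decide whether $L$ is definable within $U$ in \St, in $\Pi_2$, in both, or in \BSt.
\end{corollary}

One may take for $U$ the infinite binary trees, the finitely branching trees or all countable trees. Words are the ordered forests in which every node is a root: there $<$ is empty and $\lhd$ is the order of positions.

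\begin{corollary}
Separation and covering are decidable for \BSt\ and \St\ over $\omega$-words and over countable words.
\end{corollary}

\begin{remark}
The signature may be extended with finitely many regular unary predicates, such as ``root'', ``leaf'' or ``left child''. It suffices to record their truth values in the labels of the input languages.
\end{remark}

\section{Framework: size formulas and patterns}\label{sec:frame}

\subsection{Size formulas}

A \emph{weak formula} is an MSO formula over the labels, $<$ and $\lhd$ whose set variables range over finite sets. A \emph{size formula} may also contain atoms $|X|\geq N$, where $N$ is a single numerical parameter, provided they occur under an even number of negations. We say that it \emph{holds at $n$} if it is true for $N=n$. It then holds at all smaller numbers. In the unordered setting, these auxiliary formulas are evaluated after ordering the object arbitrarily.

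\begin{theorem}[Vanden Boom~\cite{VB11}]\label{thm:vb}
Given a regular language $L$ and a size sentence $\varphi$, one can decide whether, for every $n$, some member of $L$ satisfies $\varphi$ at $n$.
\end{theorem}

Let us explain how this follows from the results of~\cite{VB11} on infinite binary trees (full proofs are in~\cite{VB12}). A sentence of weak cost monadic logic uses atoms $|X|\leq N$ positively. It defines the function that maps a tree to the least $N$ making the sentence true, or to $\infty$ if there is none. A function $f_2$ \emph{dominates} $f_1$ if $f_1$ is bounded on every set on which $f_2$ is bounded. Vanden Boom proves two things.
\begin{itemize}
\item Up to mutual domination, such a sentence can be effectively translated into a nondeterministic $S$-B\"uchi automaton.
\item It is decidable whether the function of a nondeterministic $S$-parity automaton is dominated by the function of a nondeterministic $B$-parity automaton.
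\end{itemize}
Now use the coding of Section~\ref{sec:prelim}, followed by the usual embedding of the ternary tree in the binary tree. The negation of $\varphi$ at $N+1$ becomes a sentence of weak cost monadic logic, defining a function $f_1$. A parity automaton for the codes of members of $L$ is a $B$-parity automaton without counters. Its function $f_2$ is $0$ on these codes and $\infty$ elsewhere. The condition in Theorem~\ref{thm:vb} holds exactly when $f_2$ does not dominate $f_1$.

\subsection{Patterns}

In the rest of this section, finite forests are over $A_\Box$, with no restriction on the letter $\Box$. A finite forest $s$ is a \emph{piece} of $c$, written $s\preceq c$, if it is isomorphic to an induced substructure of $c$. By Kruskal's theorem~\cite{Kru60}, $\preceq$ is a well-quasi-order (wqo) on finite forests. A \emph{downset} is a nonempty set of finite forests closed under taking pieces. Thus there is no infinite strictly decreasing sequence of downsets.

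\emph{Patterns} $e$ and \emph{tree patterns} $\tau$ are generated by the following grammar, where $a\in A_\Box$, $\emptyset\neq B\subseteq A_\Box$ and $r\geq1$:
\begin{align*}
e&::=0\mid\tau\mid e+e\mid(\tau_1+\cdots+\tau_r)^*,\\
\tau&::=a(e)\mid\Path_B(e_1,e_2,e_3)\mid\Branch_B(e).
\end{align*}
List the letters of $B$ as $b_1,\dots,b_q$, and put $B(s)=b_1(\cdots b_q(s)\cdots)$. For $n\geq1$, the \emph{approximant} $e[n]$ is the finite forest defined as follows.
\begin{itemize}
\item $0[n]=0$, \ $a(e)[n]=a(e[n])$, \ and $(e+f)[n]=e[n]+f[n]$.
\item $(\tau_1+\cdots+\tau_r)^*[n]$ is the sum of $n$ copies of $\tau_1[n]+\cdots+\tau_r[n]$.
\item $\Path_B(e_1,e_2,e_3)[n]$ results from $e_2[n]$ by applying $n$ times the map $s\mapsto B(e_1[n]+s+e_3[n])$.
\item $\Branch_B(e)[n]$ results from $e[n]$ by applying $n$ times the map $s\mapsto B(s+s)$.
\end{itemize}
We have $e[n]\preceq e[n+1]$, and the approximants of a tree pattern are trees. Let $\sem e$ be the downset of all pieces of approximants of $e$. Then $\sem{a(e)}=\sem e\cup a(\sem e)$ and $\sem{e+f}=\sem e+\sem f$. The other three constructors are closure operations.
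\begin{itemize}
\item $\sem{(\tau_1+\cdots+\tau_r)^*}$ is the least set that includes each $\sem{\tau_i}$ and is closed under $+$.
\item $\sem{\Path_B(e_1,e_2,e_3)}$ is the least set that includes $\sem{e_2}$ and is closed under $s\mapsto b(s)$, $s\mapsto u+s$ and $s\mapsto s+v$, for $b\in B$, $u\in\sem{e_1}$ and $v\in\sem{e_3}$.
\item $\sem{\Branch_B(e)}$ is the least set that includes $\sem e$ and is closed under $+$ and under $s\mapsto b(s)$, for $b\in B$.
\end{itemize}
Indeed, each of these least sets contains the approximants. Induction on its construction shows that it is closed under pieces, and that each of its members is a piece of an approximant.

For any pattern $e$, let $e^*$ be the starred sum of the tree patterns occurring at the top level of $e$, starred or not, and let $e^*=0$ if there are none. Then $\sem{e^*}$ is the closure of $\sem e$ under $+$.

\begin{example}
The pattern $\Path_{\{b\}}(0,0,0)$ denotes the chains of $b$'s. Next, $\Path_{\{a\}}(\Path_{\{b\}}(0,0,0),0,0)$ denotes the pieces of combs with a spine of $a$'s and any number of such chains attached on the left.
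\end{example}

A \emph{description} is a finite nonempty set $E$ of patterns. We put $\sem E=\bigcup_{e\in E}\sem e$.

\begin{lemma}\label{lem:describe}
Every downset equals $\sem E$ for some description $E$.
\end{lemma}

\begin{proof}
Let $D$ be a downset. By well-founded induction, assume the lemma for all downsets strictly included in $D$. For each letter $a$, the set $D_a=\{s\mid a(s)\in D\}$ is empty or is a downset included in $D$. Let $B=\{a\mid D_a=D\}$. The set $\{(s,t)\mid s+t\in D\}$ is downward closed in a product of two wqos. It is therefore a finite union of products $I\times J$ of downsets, and necessarily $I,J\subseteq D$.

By induction, there are patterns $f_1,\dots,f_p$ whose downsets are included in $D$ and together contain
\begin{itemize}
\item the empty forest,
\item the sets $a(D_a)$ for $a\notin B$, and
\item the sets $I+J$ for those products in which $I\neq D$ and $J\neq D$.
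\end{itemize}
Also by induction, take descriptions of the sets $I\neq D$ that occur in a product $I\times D$, and let $u$ be the sum of all their patterns. Define $v$ in the same way from the products $D\times J$ with $J\neq D$. An empty sum is $0$.

A finite forest is empty, or of the form $a(s)$, or the sum of two nonempty forests. By induction on size, $D$ is therefore the least set that includes all $\sem{f_i}$ and is closed under the following operations: adding a root labeled in $B$; adding a member of $\sem u$ on the left; adding a member of $\sem v$ on the right; and, if $D\times D$ is one of the products, taking sums.

If $D\times D$ is one of the products, let $f=u+f_1+\cdots+f_p+v$. Then $D=\sem{f^*}$ when $B=\emptyset$, and $D=\sem{\Branch_B(f)}$ otherwise. If it is not, $D$ is the union of the sets $\sem{u^*+f_i+v^*}$ when $B=\emptyset$, and of the sets $\sem{\Path_B(u,f_i,v)}$ otherwise.
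\end{proof}

The downward closed subsets of a wqo need not form a wqo. Here they do.

\begin{lemma}\label{lem:wqo}
Downsets are well-quasi-ordered by inclusion.
\end{lemma}

\begin{proof}
Order patterns by inclusion of their downsets. By Lemma~\ref{lem:describe} and Higman's lemma~\cite{Hig52}, it suffices to show that patterns form a wqo. We use the argument of Nash-Williams~\cite{NW63}. Call an infinite sequence $e_0,e_1,\dots$ \emph{bad} if there are no $i<j$ with $\sem{e_i}\subseteq\sem{e_j}$. Suppose a bad sequence exists. Choose one in which each $e_i$ has the least size among the patterns that can follow $e_0,\dots,e_{i-1}$ in a bad sequence.

Let $F$ be the set of immediate subpatterns of the $e_i$. We claim that $F$ is a wqo. Otherwise there is a bad sequence $f_0,f_1,\dots$ in which $f_j$ is an immediate subpattern of $e_{i_j}$ and $i_0<i_1<\cdots$. Since $\sem{f_j}\subseteq\sem{e_{i_j}}$, the sequence $e_0,\dots,e_{i_0-1},f_0,f_1,\dots$ is bad. This contradicts the choice of $e_{i_0}$.

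Infinitely many $e_i$ have the same outermost constructor, with the same letter $a$ or set $B$. By Higman's lemma, there are two of them, $e_i$ and $e_j$ with $i<j$, such that the list of arguments of $e_i$ is componentwise below a sublist of that of $e_j$. For constructors of fixed arity, this sublist is the whole list. All constructors are monotone, and adding arguments to a star can only enlarge its downset. So $\sem{e_i}\subseteq\sem{e_j}$, a contradiction.
\end{proof}

\subsection{Formulas for patterns}

We identify a finite set of nodes $Y$ with the forest it induces.

\begin{lemma}\label{lem:formulas}
From a pattern $e$ one can compute:
\begin{enumerate}
\item a weak formula $\inn_e(Y)$ that holds exactly when $Y\in\sem e$;
\item a size formula $\rich_e(Y)$ that holds at $n\geq1$ exactly when $e[n]\preceq Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both formulas are built by induction on $e$, with all quantifiers restricted to $Y$. Write $Y_1\parallel Y_2$ when every node of $Y_1$ is distinct from and incomparable with every node of $Y_2$ and, in the ordered setting, precedes it. Let $Y_z$ be the set of strict descendants of $z$ in $Y$.

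The formula $\inn_e$ transcribes the descriptions of $\sem e$ given above.
\begin{itemize}
\item For $0$: the set $Y$ is empty.
\item For $a(e)$: either $\inn_e(Y)$ holds, or $Y$ is a tree whose root $z$ is labeled $a$ and $\inn_e(Y_z)$ holds.
\item For $e+f$: the set $Y$ is the union of sets $Y_1\parallel Y_2$ with $\inn_e(Y_1)$ and $\inn_f(Y_2)$.
\item For $(\tau_1+\cdots+\tau_r)^*$: each tree of $Y$ satisfies some $\inn_{\tau_i}$.
\item For $\Branch_B(e)$: some $Z\subseteq Y$ is closed under ancestors and labeled in $B$, and each tree of $Y\setminus Z$ satisfies $\inn_e$.
\item For $\Path_B(e_1,e_2,e_3)$: some chain $Z\subseteq Y$ is closed under ancestors and labeled in $B$, and the trees of $Y\setminus Z$ can be distributed among three sets $Y_1,Y_2,Y_3$ as follows. Each tree of $Y_1$ satisfies $\inn_{e_1}$, and each tree of $Y_3$ satisfies $\inn_{e_3}$. The set $Y_2$ lies below all nodes of $Z$ and satisfies $\inn_{e_2}$. In the ordered setting, each node of $Y_1$ precedes the nodes outside $Y_1$ that are incomparable with it, and each node of $Y_3$ follows the nodes outside $Y_3$ that are incomparable with it.
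\end{itemize}

We turn to $\rich_e$. A \emph{$B$-frame} is a subset $Z\subseteq Y$ inducing a tree of the following form. Its root is labeled $b_1$. A node labeled $b_i$ with $i<q$ has exactly one child in $Z$, labeled $b_{i+1}$. The nodes labeled $b_q$ are called \emph{joints}, and their children in $Z$ are labeled $b_1$. This is a first-order property of $Z$.
\begin{itemize}
\item For $0$: the formula is true.
\item For $a(e)$: some $z$ labeled $a$ satisfies $\rich_e(Y_z)$.
\item For $e+f$: there are $Y_1\parallel Y_2$ with $\rich_e(Y_1)$ and $\rich_f(Y_2)$.
\item For $(\tau_1+\cdots+\tau_r)^*$: some antichain is partitioned into sets $Z_1,\dots,Z_r$ with $|Z_i|\geq N$, and each $z\in Z_i$ satisfies $\rich_{\tau_i}(\{z\}\cup Y_z)$. In the ordered setting, the indices of its nodes, read in document order, form a word of $(1\,2\cdots r)^*$.
\item For $\Path_B(e_1,e_2,e_3)$: some $B$-frame $Z$ is a chain with at least $N$ joints, and each joint $z$ has subsets $Y_1,Y_2,Y_3\subseteq Y_z$ as follows. We have $Y_i\parallel Y_j$ for $i<j$, as well as $\rich_{e_1}(Y_1)$ and $\rich_{e_3}(Y_3)$. If $z$ has a child in $Z$, that child belongs to $Y_2$. Otherwise $\rich_{e_2}(Y_2)$ holds.
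\item For $\Branch_B(e)$: there is a $B$-frame in which every joint has two children or none and every branch has at least $N$ joints. Moreover, each of its leaves $z$ has subsets $Y_1\parallel Y_2$ of $Y_z$ that both satisfy $\rich_e$.
\end{itemize}
All cardinality constraints occur positively. An embedding of $e[n]$ provides the required sets. Conversely, such sets exhibit a piece of $Y$ built like $e[n]$, but with at least $n$ repetitions, on every branch, in place of exactly $n$. That forest has $e[n]$ as a piece.
\end{proof}

\section{Characterization of inseparable tuples}\label{sec:carac}

Fix a morphism $\alpha$ onto $M$ and a number $m\geq1$. From now on, $\bar g=(g_1,\dots,g_m)$ denotes a tuple of values of one sort. Each shape $\sigma$ acts on values through $\alpha$, and hence on tuples componentwise.

We call $\bar g$ \emph{inseparable} if for every $k$ there are objects $c_1\equiv_k\cdots\equiv_k c_m$ with $\alpha(c_i)=g_i$. By Lemma~\ref{lem:cover}, our task is to recognize these tuples.

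A description $E$ gives an upper and a lower constraint on an object $c$.
\begin{itemize}
\item We say that $c$ is \emph{within} a downset $D$ if all pieces of $c$ belong to $D$. It is within $E$ if it is within $\sem E$.
\item We say that $c$ is \emph{$n$-rich for $E$} if $e[n]\preceq c$ for every $e\in E$.
\end{itemize}

Let $S$ be a finite set of pairs $(\bar g,E)$. Such a pair stands for the claim that the inseparability of $\bar g$ is witnessed by objects within $E$. A cut $c=\sigma(b_1,\dots,b_r)$ \emph{$(S,n)$-realizes} $\bar g$ if there are pairs $(\bar h^1,E_1),\dots,(\bar h^r,E_r)\in S$, with $\bar h^j$ of the sort of $b_j$, such that
\[
b_j\text{ is $n$-rich for $E_j$ for all $j$},\qquad\text{and}\qquad\sigma(\bar h^1,\dots,\bar h^r)=\bar g.
\]
The actual values of the regions play no role in this definition. We call $S$ \emph{saturated} when it has the following property:
\begin{equation}\label{eq:sat}
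\begin{array}{c}
\text{for all $(\bar g,E)\in S$, $i\leq m$ and $n\geq1$, there is an object $c$ within $E$ with $\alpha(c)=g_i$}\\
\text{such that every cut of $c$ with fewer than $n$ nodes $(S,n)$-realizes $\bar g$.}
\end{array}
\end{equation}

\begin{theorem}\label{thm:carac}
A tuple $\bar g$ is inseparable if and only if some finite saturated set contains a pair $(\bar g,E)$.
\end{theorem}

Before proving this theorem, we show that it gives an algorithm.

\begin{lemma}\label{lem:real}
From $S$ and $\bar g$ one can compute a size sentence that holds in an object $c$ at $n\geq1$ exactly when every cut of $c$ with fewer than $n$ nodes $(S,n)$-realizes $\bar g$.
\end{lemma}

\begin{proof}
Being a cut is a first-order property of $X$. So it suffices to build a size formula $\real(X)$ expressing that the cut $X$ realizes $\bar g$, and to take
\[
\forall X\ \bigl(|X|\geq N\ \vee\ \text{``$X$ is not a cut''}\ \vee\ \real(X)\bigr).
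\]
Give each region a name. The last region directly below $x\in X\cup\{\top\}$ is named by $x$. Any other region is named, in a second way, by the node of $X$ that immediately follows it. An assignment of members of $S$ to the regions is then given by finitely many subsets of $X$, together with a finite choice for $\top$. The formula $\real(X)$ guesses such an assignment and checks two things.

First, it checks that the assigned tuples evaluate to $\bar g$. This is a computation of a finite automaton on the finite ordered forest $X$. The formula guesses the tuple obtained at each subtree, and the partial sums along each list of $X$-children, and verifies them locally.

Second, for each region with assigned description $E$ and each $e\in E$, it checks that some finite subset $Y$ of the region satisfies $\rich_e(Y)$. Here the node serving as the hole of the region is read as labeled $\Box$. The formulas $\rich_e$ occur positively, as required.
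\end{proof}

\begin{proposition}\label{prop:check}
It is decidable whether a finite set $S$ is saturated.
\end{proposition}

\begin{proof}
Fix $(\bar g,E)\in S$ and $i\leq m$. An object is within $E$ exactly when every finite set of its nodes satisfies some $\inn_e$ with $e\in E$. The objects within $E$ with value $g_i$ therefore form a regular language, which we can compute. Apply Theorem~\ref{thm:vb} to this language and to the sentence of Lemma~\ref{lem:real}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for \BSt]
Given $(L_1,\{L_2,\dots,L_m\})$, compute $\alpha$ by Fact~\ref{fct:morph}. Since $M$ is finite, Lemma~\ref{lem:cover} shows that the pair is not coverable exactly when some tuple in $\alpha(L_1)\times\cdots\times\alpha(L_m)$ is inseparable.

Run two searches in parallel. The first enumerates the finite sets of \BSt\ sentences and tests, by Fact~\ref{fct:rabin}, whether they define a separating cover. The second enumerates the finite sets $S$ that mention a tuple of $\alpha(L_1)\times\cdots\times\alpha(L_m)$ and tests, by Proposition~\ref{prop:check}, whether they are saturated. By Theorem~\ref{thm:carac}, exactly one search succeeds.
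\end{proof}

\begin{remark}
The fixpoint of~\cite{PZ21} is computed by removing elements from a finite set. There are infinitely many descriptions, so we have no guarantee that such an iteration would stop here. This is why the algorithm guesses a saturated set.
\end{remark}

\section{Soundness in Theorem~\ref{thm:carac}}\label{sec:sound}

We first relate the two constraints attached to a description.

\begin{lemma}\label{lem:richin}
Fix a description $E$ and a number $k$. For all large enough $n$, if $b$ is $n$-rich for $E$ and $d$ is an object of the same sort within $E$, then $d\sqsubseteq_k b$.
\end{lemma}

\begin{proof}
The set $\sem E$ has finitely many members with at most $k+1$ nodes. For large $n$, each of them is a piece of some $e[n]$ with $e\in E$, and hence of $b$. Any $k$ nodes of $d$, with the hole if there is one, induce such a member. Its embedding in $b$ preserves the label $\Box$, so it maps the hole to the hole.
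\end{proof}

Let $S$ be finite and saturated, and fix $k$. Indices of tuples are read modulo $m$. We unfold the circular condition~\eqref{eq:sat} into arbitrarily long chains.

\begin{proposition}\label{prop:chains}
For all $\ell\geq1$, $(\bar g,E)\in S$ and $i$, there is a chain $c_1\leq_k\cdots\leq_k c_\ell$ such that $c_1$ is within $E$ and $\alpha(c_t)=g_{i+t-1}$ for all $t\leq\ell$.
\end{proposition}

\begin{proof}
Choose $n$ large enough for Lemma~\ref{lem:expose}, and for Lemma~\ref{lem:richin} applied to every description in $S$. We argue by induction on $\ell$, simultaneously for all pairs in $S$ and all $i$. Given $(\bar g,E)$ and $i$, let $c$ be the object provided by~\eqref{eq:sat} for this $n$. It settles the case $\ell=1$.

Assume the statement for $\ell$. Let $c=\sigma(b_1,\dots,b_r)$ be the cut given by Lemma~\ref{lem:expose}. It has fewer than $n$ nodes, so it $(S,n)$-realizes $\bar g$ through some pairs $(\bar h^j,E_j)\in S$. Apply the induction hypothesis to each of these pairs, with starting index $i+1$. This gives chains
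\[
d_{1,j}\leq_k\cdots\leq_k d_{\ell,j}\qquad\text{with $d_{1,j}$ within $E_j$ and $\alpha(d_{t,j})=h^j_{i+t}$.}
\]
Put $d_t=\sigma(d_{t,1},\dots,d_{t,r})$. Then $\alpha(d_t)=g_{i+t}$, and $d_1\leq_k\cdots\leq_k d_\ell$ because $\sigma$ is monotone. Since $b_j$ is $n$-rich for $E_j$, Lemma~\ref{lem:richin} gives $d_{1,j}\sqsubseteq_k b_j$ for all $j$. The choice of the cut now yields $c\leq_k d_1$. Hence $c,d_1,\dots,d_\ell$ is a chain of length $\ell+1$ as required.
\end{proof}

Let $(\bar g,E)\in S$, and take $\ell$ greater than $m$ times the number of $\equiv_k$-classes. The members of the chain that lie in one class are consecutive. Some $m$ consecutive members are therefore equivalent, and their values are $g_1,\dots,g_m$ up to rotation. Since $k$ was arbitrary, $\bar g$ is inseparable. This proves the ``if'' direction of Theorem~\ref{thm:carac}.

\section{Completeness in Theorem~\ref{thm:carac}}\label{sec:comp}

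For a tuple $\bar g$, let $\mathcal D(\bar g)$ be the family of downsets $D$ with the following property: for every $k$, there are objects $c_1\equiv_k\cdots\equiv_k c_m$ within $D$ with $\alpha(c_i)=g_i$. This family is nonempty exactly when $\bar g$ is inseparable. By Lemma~\ref{lem:wqo}, it has finitely many minimal members, and each member includes a minimal one.

By Lemma~\ref{lem:describe}, we can choose a description $E$ for each minimal member of each $\mathcal D(\bar g)$. Let $S_m$ be the set of the resulting pairs $(\bar g,E)$. It is finite, and every inseparable tuple occurs in it. It remains to prove that $S_m$ is saturated. The main point is that sufficiently equivalent objects must be rich for one of the chosen descriptions.

\begin{lemma}\label{lem:rich}
For every $n\geq1$ there is $k$ with the following property. Suppose that $b\leq_k d_1\equiv_k\cdots\equiv_k d_m$, and let $\bar h=(\alpha(d_1),\dots,\alpha(d_m))$. Then $b$ is $n$-rich for some $E$ with $(\bar h,E)\in S_m$.
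\end{lemma}

\begin{proof}
Let $\ell$ bound the sizes of the approximants $e[n]$ of all patterns occurring in $S_m$. Let $P(c)$ be the set of pieces of $c$ with at most $\ell$ nodes. For $k\geq\ell$, the relation $c\leq_k d$ implies $P(d)\subseteq P(c)$.

Say that a pair $(\bar h,P)$ \emph{occurs at $k$} if there are objects $d_1\equiv_k\cdots\equiv_k d_m$ with values $\bar h$ and with $P(d_i)=P$ for all $i$. There are finitely many such pairs, and a pair that occurs at $k+1$ also occurs at $k$. We can thus choose $k\geq\ell$ such that every pair occurring at $k$ occurs at all numbers.

Let $b,d_1,\dots,d_m$ be as in the statement, and let $P=P(d_1)$. The pair $(\bar h,P)$ occurs at $k$, hence at all numbers. Let $D$ be the downset of the finite forests $s$ with $P(s)\subseteq P$. All objects witnessing these occurrences are within $D$, so $D\in\mathcal D(\bar h)$. Consequently $\sem E\subseteq D$ for some $(\bar h,E)\in S_m$. For $e\in E$, the forest $e[n]$ belongs to $D$ and has at most $\ell$ nodes. Hence $e[n]\in P\subseteq P(b)$.
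\end{proof}

\begin{proposition}
The set $S_m$ is saturated.
\end{proposition}

\begin{proof}
Fix $(\bar g,E)\in S_m$, $i\leq m$ and $n\geq1$. Take $k$ from Lemma~\ref{lem:rich}, and then $K$ from Lemma~\ref{lem:transfer}. Since $\sem E\in\mathcal D(\bar g)$, there are objects $c_1\equiv_K\cdots\equiv_K c_m$ within $E$ with values $\bar g$. We show that $c_i$ satisfies~\eqref{eq:sat}.

Let $c_i=\sigma(b_1,\dots,b_r)$ be a cut with fewer than $n$ nodes. Lemma~\ref{lem:weak} gives cuts $c_l=\sigma(d_{l,1},\dots,d_{l,r})$ with $b_j\leq_k d_{1,j}\equiv_k\cdots\equiv_k d_{m,j}$. Put $\bar h^j=(\alpha(d_{1,j}),\dots,\alpha(d_{m,j}))$. Then $\sigma(\bar h^1,\dots,\bar h^r)=\bar g$. By Lemma~\ref{lem:rich}, each $b_j$ is $n$-rich for some $E_j$ with $(\bar h^j,E_j)\in S_m$. So the cut $(S_m,n)$-realizes $\bar g$.
\end{proof}

This completes the proof of Theorem~\ref{thm:carac}.

\section{The class \St}\label{sec:sigma}

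For \St, no circular justification is needed. We use tuples of length one, which we identify with values.

\begin{proposition}\label{prop:sigma}
Let $\alpha$ be given by Fact~\ref{fct:morph} for $L_1,\dots,L_m$. The pair $(L_1,\{L_2,\dots,L_m\})$ is not \St-coverable if and only if there is a finite set $T$ of pairs $(h,E)$, with $h\in M$, such that:
\begin{enumerate}
\item for each $(h,E)\in T$, some object within $E$ has value $h$;
\item for each $n\geq1$, there is $s\in L_1$ such that, for every $i\geq2$, every cut of $s$ with fewer than $n$ nodes $(T,n)$-realizes a member of $\alpha(L_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $T$ exists, and fix $k$. Choose $n$ large enough for Lemma~\ref{lem:expose}, and for Lemma~\ref{lem:richin} applied to every description in $T$. Take $s$ from the second condition, with the cut $s=\sigma(\bar b)$ of Lemma~\ref{lem:expose}. For $i\geq2$, this cut realizes a member of $\alpha(L_i)$ through some pairs $(h^j,E_j)\in T$. Pick $d_j$ within $E_j$ with value $h^j$. Then $d_j\sqsubseteq_k b_j$ for all $j$, so $s\leq_k\sigma(\bar d)\in L_i$. By Lemma~\ref{lem:cover}, the pair is not coverable.

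Conversely, suppose that the pair is not coverable. Let $T$ be the set $S_1$ of Section~\ref{sec:comp}, which satisfies the first condition by definition. Given $n$, take $k$ from Lemma~\ref{lem:rich} for tuples of length one, and $K$ from Lemma~\ref{lem:transfer}. By Lemma~\ref{lem:cover}, there are $s\in L_1$ and $s_i\in L_i$ with $s\leq_K s_i$. Consider a cut $s=\sigma(\bar b)$ with fewer than $n$ nodes. For each $i\geq2$, Lemma~\ref{lem:transfer} gives $s_i=\sigma(\bar d)$ with $b_j\leq_k d_j$. By Lemma~\ref{lem:rich}, the cut $(T,n)$-realizes $\alpha(s_i)$.
\end{proof}

For a given $T$, the first condition is decidable by Lemma~\ref{lem:formulas} and Fact~\ref{fct:rabin}. The second is an instance of Theorem~\ref{thm:vb} with $L=L_1$: in the sentence of Lemma~\ref{lem:real}, replace $\real(X)$ by a conjunction over $i$ of disjunctions over $\alpha(L_i)$ of such formulas. Searching in parallel for $T$ and for a separating cover in \St\ therefore decides \St-covering. This finishes the proof of Theorem~\ref{thm:main}.

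\section{Conclusion}

We have shown that covering, separation and membership are decidable for \St\ and \BSt\ over countable forests, and in particular over infinite trees. The argument looks at a forest only through its finite cuts and its finite pieces. Everything the input languages say about infinite branches is confined to the regular language in Theorem~\ref{thm:vb}.

Two questions remain. The first is complexity. Our algorithm terminates because of Lemma~\ref{lem:wqo}, and we have no explicit bound on the size of the descriptions in $S_m$. The second is whether the child relation can be added to the signature, which would give the counterpart of dot-depth two for infinite trees. Finite substructures are not well-quasi-ordered in that signature, so a different source of finite witnesses would be needed.

\end{document}
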